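\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}

\title[It\^o calculus for typical paths without duality]
{It\^o integrals and differential equations for typical paths without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pathwise stochastic integral; pathwise SDE; Vovk's outer measure;
Doob's inequality; Hilbert space}
\subjclass[2020]{60H05, 60H10, 91G20}

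\begin{abstract}
Bartl, Kupper and Neufeld constructed stochastic integrals, and solved
Lipschitz stochastic differential equations, for Hilbert space valued paths
that are typical for a superhedging outer measure. The estimate behind their
solution of the equations comes from a pricing--hedging duality. We prove
their three main theorems, for the same outer measure and with the same
constants, by writing down the superhedging strategies. Duality is replaced by
a truncation: a position is taken only if a reserve that covers its quadratic
variation is already in hand. The argument uses no compactness and does not
depend on the dimension. In particular, their first integral has continuous
paths also when it takes values in an infinite dimensional space, a question
they left open.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with stochastic integrals and stochastic differential
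equations (SDEs) when no probability measure is given. In It\^o's theory both
rest on one estimate, which bounds the second moment of the maximum of an
integral in terms of its integrand. Once a model-free substitute for that
estimate is available, the integral is obtained by continuous extension and
the solution of an SDE by a fixed point argument.

Pathwise integrals go back to F\"ollmer~\cite{Follmer},
Bichteler~\cite{Bichteler} and Karandikar~\cite{Karandikar}.
Vovk~\cite{Vovk} measured a set of paths by the cost of superhedging its
indicator, and spoke of typical paths when the exceptions cost nothing.
Integrals for typical paths were built in Perkowski--Pr\"omel~\cite{PP},
\L ochowski--Perkowski--Pr\"omel~\cite{LPP18} and Vovk--Shafer~\cite{VS}.

Bartl--Kupper--Neufeld~\cite{BKN} considered a price $S$ in a Hilbert space,
allowed trading in both $S$ and $|S|^2-\qv{S}$, and asked for superhedging
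only on a prediction set $\Xi$. For the resulting outer measure $\cE$ they
proved three main theorems. The first \cite[Theorem~2.4]{BKN} gives a
continuous integral with values in a finite dimensional space, for any $\Xi$.
The second \cite[Theorem~2.9]{BKN} concerns the set of H\"older paths with
$d\qv{S}\le c\,dt$, and gives an integral with
\begin{equation}\label{eq:intro}
\cE\Big(\sup_{t\le T}|(F\cdot S)_t|^2\Big)\le 4c\int_0^T\cE(|F_t|^2)\,dt.
\end{equation}
The third \cite[Theorem~2.12]{BKN} solves SDEs with Lipschitz coefficients.
To obtain \eqref{eq:intro}, they represent $\cE$ on semicontinuous functions
as a supremum over martingale measures. This takes an enlarged path space, an
exhaustion by compact sets, and the duality theory of \cite{BKNpred,BKPT}.

The obstacle to a direct proof of \eqref{eq:intro} is admissibility. A hedge
for the left side needs capital that covers $\int_0^t|F|^2\,d\qv{S}$ at every
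time $t$, whereas $\cE$ promises cover only at time $T$, and only in the limit
along a sequence of strategies. In Galane--\L ochowski--Mhlanga~\cite{GLM} and
\L ochowski~\cite{Loch}, cover at all times is built into a different outer
measure, and finite dimensional integrals and SDEs are then treated by means
of the pathwise Burkholder--Davis--Gundy (BDG) inequalities of
Beiglb\"ock--Siorpaes~\cite{BS}. One-dimensional equations with non-Lipschitz
coefficients are studied in \cite{LPP21}. These papers do not prove
\eqref{eq:intro} for $\cE$, and we know of no earlier proof that avoids
duality.

Our aim is an elementary proof of all three theorems of \cite{BKN} that leaves
$\cE$ as it is. There are two steps. First, a deterministic maximal inequality
in Hilbert space yields an explicit hedge for the maximum of a simple integral
(Lemmas~\ref{lem:doob} and~\ref{lem:hedge}). Second, we set up a reserve for
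each coefficient of the integrand, and replace the coefficient by zero if its
reserve is too small when it is needed. This makes the hedge admissible.
Stopping a path shows that, on that path, only finitely many strategies in the
sequence are affected, and \eqref{eq:intro} follows
(Proposition~\ref{prop:key}). The duality theorem \cite[Theorem~2.14]{BKN} is
neither used nor reproved, and probability enters the proofs only to compare
our integral with It\^o's. Two hypotheses disappear along the way: the
H\"older condition, and the finite dimension in the first theorem. The removal
of the latter answers the question in \cite[Remarks~2.6 and~3.7]{BKN}.

The truncation is the main new point, and the other ingredients have known
sources. Lemma~\ref{lem:doob} is a vector form of the pathwise Doob inequality
of Acciaio--Beiglb\"ock--Penkner--Schachermayer--Temme~\cite{ABPST}. Its proof
uses Burkholder's function for Doob's inequality (see \cite{Burkholder} and
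\cite[Section~4.1]{BN}, where normed spaces are treated), with the running
maximum replaced by the point that attains it. Combining a pathwise Doob
inequality with the identity \eqref{eq:square} below is an idea of
\cite{BKN}. Stopped paths are used to control wealth at intermediate times in
\cite{BKPT} and in the duality proof of \cite{BKN}. Countable subadditivity is
proved as in \cite{Vovk,PP}, and the extension and fixed point arguments are
the classical ones, as in \cite{BKN}. We include their proofs.

Section~\ref{sec:setup} contains the definitions and statements, and
Section~\ref{sec:proofs} the proofs.

\section{Setup and main results}\label{sec:setup}

We work in the setting of \cite{BKN}. Fix $T>0$ and real separable Hilbert
spaces $H$ and $K$. Norms of vectors and operator norms are both written
$|\cdot|$, and we identify $L(H,\R)$ with $H$ and $L(K,\R)$ with $K$. For
$\omega\in C([0,T],H)$ put $\sigma^m_0:=0$ and
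$\sigma^m_{k+1}:=\inf\{t\ge\sigma^m_k:|\omega(t)-\omega(\sigma^m_k)|\ge2^{-m}\}\wedge T$.
Let $\Omega$, with the uniform distance, be the set of paths for which
\begin{equation}\label{eq:qv}
\qv{\omega}_t:=\lim_{m\to\infty}\sum_{k\ge0}
\big|\omega(\sigma^m_{k+1}\wedge t)-\omega(\sigma^m_k\wedge t)\big|^2
\end{equation}
exists uniformly in $t$. On $\Omega$ define
\[
S_t(\omega):=\omega(t),\qquad \qv{S}_t(\omega):=\qv{\omega}_t,\qquad
\bS_t:=|S_t|^2-\qv{S}_t,
\]
and $\cF_t:=\sigma(S_s:s\le t)$. The process $\qv{S}$ is adapted, continuous
and nondecreasing. By \eqref{eq:qv}, the stopped path
$\omega^s:=\omega(\cdot\wedge s)$ of any $\omega\in\Omega$ satisfies
\begin{equation}\label{eq:stop}
\omega^s\in\Omega\qquad\text{and}\qquad\qv{\omega^s}_t=\qv{\omega}_{t\wedge s}.
\end{equation}

\begin{remark}
In \cite{BKN} the summands in \eqref{eq:qv} are printed as squared increments
of $|\omega|$. We take this to be a misprint, since \cite[Lemma~3.3]{BKN}
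needs $\bS$ to be a local martingale whenever $S$ is a martingale. Except for
the comparison with the It\^o integral, our theorems use only the properties
of $\qv{S}$ just listed, and these hold under either reading.
\end{remark}

The linear space $\cH_s(H,K)$ of \emph{simple integrands} consists of the
processes
\[
F=\sum_{k\ge0}f_k1_{(\tau_k,\tau_{k+1}]}.
\]
Here $0=\tau_0\le\tau_1\le\dots\le T$ are $(\cF_{t+})$-stopping times that
reach $T$ after finitely many steps on each path, and
$f_k\colon\Omega\to L(H,K)$ is such that $f_kh$ is
$\cF_{\tau_k+}$-measurable for all $h\in H$. The subspace $\cH_{s,c}(H,K)$ is
obtained by requiring deterministic $\tau_k$ and continuous $f_k$. For an
$H$-valued process $Z$ we put
\begin{equation}\label{eq:simple}
(F\cdot Z)_t:=\sum_{k\ge0}f_k\big(Z_{\tau_{k+1}\wedge t}-Z_{\tau_k\wedge t}\big).
\end{equation}
A \emph{wealth process} is a process
$V=\lambda+(\phi\cdot S)+(\psi\cdot\bS)$ with $\lambda\in\R$,
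$\phi\in\cH_s(H,\R)$ and $\psi\in\cH_s(\R,\R)$. Wealth processes form a linear
space that is stable under stopping. They are continuous, adapted to
$(\cF_{t+})$ and constant at time $0$, hence adapted to $(\cF_t)$.

\begin{definition}
Fix a \emph{prediction set} $\Xi\subseteq\Omega$. A sequence $(V^n)$ of wealth
processes \emph{superhedges} $X\colon\Omega\to[0,\infty]$ \emph{from}
$\lambda\ge0$ if $V^n_0=\lambda$ for all $n$ and, on $\Xi$,
\[
V^n_t\ge0\quad\text{for all $n$ and $t$},\qquad \liminf_{n}V^n_T\ge X.
\]
The infimum of such $\lambda$ is denoted by $\cE(X)$. A property holds for
\emph{typical paths} if it holds outside a set $N$ with $\cE(1_N)=0$.
\end{definition}

Let $\cM(\Xi)$ be the set of Borel probabilities on $\Omega$ that are carried
by $\Xi$ and make $S$ a martingale. For a map $X$ from $\Omega$ to a Banach
space or to $[0,\infty]$, and for a process $Y$, write
\[
\|X\|_2:=\cE(|X|^2)^{1/2},\qquad
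\|Y\|_*:=\cE\Big(\sup_{t\le T}|Y_t|^2\Big)^{1/2}.
\]
For $F\colon[0,T]\times\Omega\to L(H,K)$ put
\[
\|F\|_{\cH^\infty}^2:=\sup_{\omega\in\Xi}\int_0^T|F_t(\omega)|^2\,d\qv{\omega}_t,
\qquad
\|F\|_{\cH^2}^2:=\int_0^T\|F_t\|_2^2\,dt,
\]
with upper integrals where an integrand is not measurable. Among the $F$ for
which the respective seminorm is finite, let $\cH^\infty(H,K)$ be the
$\|\cdot\|_{\cH^\infty}$-limits of sequences in $\cH_s(H,K)$, and let
$\cH^2(H,K)$ be the $\|\cdot\|_{\cH^2}$-limits of sequences in
$\cH_{s,c}(H,K)$.

For $F$ in either class, we say that \emph{the integral exists} if there is a
map $(F\cdot S)\colon\Omega\to C([0,T],K)$ such that
$\|(F^n\cdot S)-(F\cdot S)\|_*\to0$ for every such approximating sequence
$(F^n)$. It is then unique for typical paths.

\begin{theorem}\label{thm:one}
Let $\Xi\subseteq\Omega$ be arbitrary, and let $K$ have finite or infinite
dimension. For every $F\in\cH^\infty(H,K)$ the integral
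$(F\cdot S)\colon\Omega\to C([0,T],K)$ exists, and
\[
\cE\Big(\sup_{t\le T}|(F\cdot S)_t|^2\Big)\le4\|F\|_{\cH^\infty}^2.
\]
The class $\cH^\infty(H,K)$ is a linear space, on which the integral is linear
for typical paths. Under each $P\in\cM(\Xi)$, it is almost surely equal to the
It\^o integral.
\end{theorem}

\begin{remark}\label{rem:version}
The definitions do not require $F$ to be predictable, but in either class $F$
is at distance zero from a predictable process $\tilde F$. Indeed, choose
simple $F^k$ whose distances to $F$ are summable, and let $\tilde F$ be their
pointwise limit where it exists and $0$ elsewhere. Then
$|F-\tilde F|\le\sum_{k\ge n}|F-F^k|$ for every $n$, and Minkowski's
inequality applies (see Lemma~\ref{lem:banach}). If $F$ is not predictable,
its It\^o integral means that of $\tilde F$.
\end{remark}

The other two theorems need a condition on the prediction set.

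\begin{assumption}\label{ass:Xi}
There is $c\ge0$ such that, for all $\omega\in\Xi$ and $0\le s\le t\le T$,
\[
\qv{\omega}_t-\qv{\omega}_s\le c(t-s)\qquad\text{and}\qquad\omega^s\in\Xi.
\]
\end{assumption}

The prediction set used in \cite{BKN} is the set $\Xi_c$ of all H\"older
continuous $\omega\in\Omega$ that satisfy the first condition. By
\eqref{eq:stop}, it also satisfies the second.

\begin{theorem}\label{thm:two}
Let Assumption~\ref{ass:Xi} hold. For every $F\in\cH^2(H,K)$ the integral
$(F\cdot S)\colon\Omega\to C([0,T],K)$ exists, is linear in $F$ for typical
paths, and satisfies
\[
\cE\Big(\sup_{t\le T}|(F\cdot S)_t|^2\Big)\le4c\int_0^T\cE(|F_t|^2)\,dt.
\]
Under each $P\in\cM(\Xi)$, it is almost surely equal to the It\^o integral.
For every Lipschitz map $f\colon[0,T]\times K\to L(H,K)$, the process
$f(\cdot,(F\cdot S))$ lies in $\cH^2(H,K)$.
\end{theorem}

\begin{assumption}\label{ass:sde}
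The real-valued process $A$ is adapted, each $A_t$ is continuous on $\Omega$,
and the variation of $A$ has a density bounded by $c$, that is,
$|A_t-A_s|\le c|t-s|$. The maps $\mu\colon[0,T]\times K\to L(\R,K)$ and
$\sigma\colon[0,T]\times K\to L(H,K)$ are Lipschitz with constant $L$ for the
distance $|t-t'|+|x-x'|$.
\end{assumption}

As in \cite{BKN}, the integral $(F\cdot A)$ of $F\in\cH^2(\R,K)$ is defined by
the same limit procedure as $(F\cdot S)$. Its existence, and the fact that the
integrands below lie in $\cH^2$, are part of the proof.

\begin{theorem}\label{thm:sde}
Let Assumptions~\ref{ass:Xi} and~\ref{ass:sde} hold, and let $x_0\in K$. There
is a map $X\colon\Omega\to C([0,T],K)$ with $X\in\cH^2(K,\R)$ such that, for
typical paths,
\[
X_t=x_0+(\mu(\cdot,X)\cdot A)_t+(\sigma(\cdot,X)\cdot S)_t
\qquad\text{for all }t\in[0,T].
\]
Any two such maps agree for typical paths.
\end{theorem}

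Taking $\dim K<\infty$ in Theorem~\ref{thm:one}, and $\Xi=\Xi_c$ in
Theorems~\ref{thm:two} and~\ref{thm:sde}, gives Theorems~2.4, 2.9 and~2.12 of
\cite{BKN}.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Properties of $\cE$}

By its definition, $\cE$ is monotone and positively homogeneous, and
$\cE(1)\le1$.

\begin{lemma}\label{lem:banach}
For all $X_k\colon\Omega\to[0,\infty]$,
\[
\cE\Big(\sum_kX_k\Big)\le\sum_k\cE(X_k)\qquad\text{and}\qquad
\Big\|\sum_kX_k\Big\|_2\le\sum_k\|X_k\|_2.
\]
If $B$ is a Banach space, then the maps $X\colon\Omega\to B$ with
$\|X\|_2<\infty$, identified when they agree for typical paths, form a Banach
space.
\end{lemma}

\begin{proof}
If $(V^{k,n})_n$ superhedges $X_k$ from $\lambda_k$ and
$\sum_k\lambda_k<\infty$, then the processes
$\sum_{k\le n}V^{k,n}+\sum_{k>n}\lambda_k$ superhedge $\sum_kX_k$ from
$\sum_k\lambda_k$, by Fatou's lemma for series. This is the first inequality.
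For the second, take summable $w_k>\|X_k\|_2$. Since
$(\sum_kX_k)^2\le(\sum_kw_k)\sum_kX_k^2/w_k$, the first inequality gives
$\|\sum_kX_k\|_2\le\sum_kw_k$.

Now let $X$ be $B$-valued. Each of $|X|^2$ and $1_{\{X\ne0\}}$ is at most the
sum of countably many copies of the other, so $\|X\|_2=0$ exactly when $X=0$
for typical paths. Finally, given $B$-valued $X_k$ with
$\sum_k\|X_k\|_2<\infty$, let $X$ be their sum where it converges absolutely
and $0$ elsewhere. Then $|X-\sum_{k\le n}X_k|\le\sum_{k>n}|X_k|$ everywhere,
so the series converges to $X$ in $\|\cdot\|_2$. This proves completeness.
\end{proof}

We write $\mathcal{B}$ for this space when $B=C([0,T],K)$. Its norm is
$\|\cdot\|_*$.

The rest of this subsection serves only for the comparison with the It\^o
integral, whose standard properties we recall from \cite{Metivier}. Let $N$ be
a continuous local martingale in a Hilbert space, with scalar quadratic
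variation $[N]=|N|^2-|N_0|^2-2\int N\,dN$. If $F$ is predictable and
$\int_0^T|F|^2\,d[N]<\infty$ almost surely, then $\int F\,dN$ is a continuous
local martingale, is given by \eqref{eq:simple} when $F$ is simple, and
satisfies
\begin{equation}\label{eq:classical}
E\Big[\sup_{t\le T}\Big|\int_0^tF\,dN\Big|^2\Big]
\le4E\Big[\int_0^T|F|^2\,d[N]\Big].
\end{equation}
For nonmeasurable functions, $E_P$ denotes the outer expectation.

\begin{lemma}\label{lem:P}
Let $P\in\cM(\Xi)$. Then $\qv{S}=[S]$ almost surely, and $E_P[X]\le\cE(X)$ for
all $X\colon\Omega\to[0,\infty]$.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:qv} equals $|S_t|^2-|S_0|^2-2(S^m\cdot S)_t$, where
$S^m:=\sum_kS_{\sigma^m_k}1_{(\sigma^m_k,\sigma^m_{k+1}]}$ is within $2^{-m}$
of $S$ on $(0,T]$. By \eqref{eq:classical} and localization it tends to
$[S]_t$ in probability. Hence $\qv{S}=[S]$, so $\bS-\bS_0$ and all wealth
processes are local martingales. If $(V^n)$ superhedges $X$ from $\lambda$,
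each $V^n$ is therefore a nonnegative supermartingale, and
$E_P[X]\le E_P[\liminf_nV^n_T]\le\lambda$ by Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

\begin{lemma}\label{lem:doob}
Let $x_0=0$ and $x_1,\dots,x_N\in K$. Put $d_k:=x_{k+1}-x_k$, and let $y_k$ be
the first point of largest norm among $x_0,\dots,x_k$. Then
\[
\max_{k\le N}|x_k|^2\le4\sum_{k<N}|d_k|^2+4\sum_{k<N}\langle2x_k-y_k,d_k\rangle.
\]
\end{lemma}

\begin{proof}
Put $u_k:=2|x_k|^2+2|x_k-y_k|^2$, so that $u_0=0$ and $u_N\ge|y_N|^2$. Since
$y_{k+1}$ is either $y_k$ or $x_{k+1}$,
\[
u_{k+1}\le2|x_k+d_k|^2+2|x_k-y_k+d_k|^2
=u_k+4|d_k|^2+4\langle2x_k-y_k,d_k\rangle.
\]
Now sum over $k$.
\end{proof}

\begin{lemma}\label{lem:hedge}
For $F\in\cH_s(H,K)$ and $n\ge1$ there is a wealth process $G^n(F)$, starting
at $0$, such that on all of $\Omega$ and for all $t$,
\[
\max_{0\le j\le n}|(F\cdot S)_{t\wedge(jT/n)}|^2
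\le4(|F|^2\cdot\qv{S})_t+G^n(F)_t.
\]
\end{lemma}

\begin{proof}
Write $F=\sum_kf_k1_{(\tau_k,\tau_{k+1}]}$, with the times $jT/n$ inserted
among the $\tau_k$. Put $x_k:=(F\cdot S)_{\tau_k}$ and define $y_k$ as in
Lemma~\ref{lem:doob}. Both are $\cF_{\tau_k+}$-measurable. Fix $t$, write
$\Delta_kZ:=Z_{\tau_{k+1}\wedge t}-Z_{\tau_k\wedge t}$, and apply
Lemma~\ref{lem:doob} to the eventually constant sequence
$(F\cdot S)_{\tau_k\wedge t}$. Its increment $f_k\Delta_kS$ vanishes unless
$\tau_k<t$, in which case the sequence begins with $x_0,\dots,x_k$. The
maximum in the statement is therefore at most
\[
4\sum_k|f_k|^2|\Delta_kS|^2+4\sum_k\langle f_k^*(2x_k-y_k),\Delta_kS\rangle.
\]
By the definition of $\bS$,
\begin{equation}\label{eq:square}
|\Delta_kS|^2=\Delta_k\qv{S}+\Delta_k\bS-2\langle S_{\tau_k},\Delta_kS\rangle.
\end{equation}
So we may take $G^n(F):=(\phi\cdot S)+(\psi\cdot\bS)$, where on
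$(\tau_k,\tau_{k+1}]$
\[
\phi:=4f_k^*(2x_k-y_k)-8|f_k|^2S_{\tau_k},\qquad\psi:=4|f_k|^2.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:one}}]
Let $F$ be simple with $\|F\|_{\cH^\infty}<\infty$. By Lemma~\ref{lem:hedge}
and the continuity of $t\mapsto(F\cdot S)_t$, the wealth processes
$4\|F\|_{\cH^\infty}^2+G^n(F)$ superhedge $\sup_t|(F\cdot S)_t|^2$. Thus
$F\mapsto(F\cdot S)$ is a linear map into the Banach space $\mathcal{B}$ with
$\|(F\cdot S)\|_*\le2\|F\|_{\cH^\infty}$. It extends uniquely, with the same
bound, to the closure of its domain, which is the linear space
$\cH^\infty(H,K)$.

Let $P\in\cM(\Xi)$, and let simple $F^n$ approximate $F\in\cH^\infty(H,K)$. By
Remark~\ref{rem:version} we may assume that $F$ is predictable. The two
integrals of $F^n$ agree, so Lemma~\ref{lem:P} and \eqref{eq:classical} give
\begin{multline}\label{eq:compare}
E_P\Big[\sup_{t\le T}\Big|(F\cdot S)_t-\int_0^tF\,dS\Big|^2\Big]\\
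\le2\|(F\cdot S)-(F^n\cdot S)\|_*^2
+8E_P\Big[\int_0^T|F-F^n|^2\,d\qv{S}\Big].
\end{multline}
The last expectation is at most $\|F-F^n\|_{\cH^\infty}^2$, so the right side
tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

From now on Assumption~\ref{ass:Xi} is in force. The proof of the next
proposition takes the place of duality.

\begin{proposition}\label{prop:key}
Every $F\in\cH_{s,c}(H,K)$ satisfies
$\|(F\cdot S)\|_*^2\le4c\|F\|_{\cH^2}^2$.
\end{proposition}

\begin{proof}
Write $F=\sum_{k<N}f_k1_{(t_k,t_{k+1}]}$ with $\delta_k:=t_{k+1}-t_k>0$. We
may assume that $\|F\|_{\cH^2}^2=\sum_k\delta_k\cE(|f_k|^2)$ is finite. Fix
$\lambda_k>\cE(|f_k|^2)$. By adding a constant to a cheaper superhedge, we
obtain wealth processes $V^{k,n}$ that start at $\lambda_k$, are nonnegative
on $\Xi$, and satisfy $\liminf_nV^{k,n}_T>|f_k|^2$ on $\Xi$.

These reserves already suffice at time $t_k$. Indeed, an $\cF_t$-measurable
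function takes the same value at $\omega$ and at $\omega^t$. Thus
$f_k(\omega)=f_k(\omega^t)$ for $t>t_k$, and by continuity also for $t=t_k$.
Likewise $V^{k,n}_{t_k}(\omega)=V^{k,n}_{t_k}(\omega^{t_k})
=V^{k,n}_T(\omega^{t_k})$, because $S$ and $\bS$ are constant after $t_k$
along $\omega^{t_k}$. For $\omega\in\Xi$ we have $\omega^{t_k}\in\Xi$, and so
\begin{equation}\label{eq:early}
\liminf_nV^{k,n}_{t_k}(\omega)>|f_k(\omega)|^2.
\end{equation}

Now keep a coefficient only when its reserve covers it. Define
$F^n\in\cH_s(H,K)$ and a wealth process $W^n$ by
\[
F^n:=\sum_{k<N}f_k1_{\{|f_k|^2\le V^{k,n}_{t_k}\}}1_{(t_k,t_{k+1}]},
\qquad
W^n_t:=c\sum_{k<N}\delta_kV^{k,n}_{t\wedge t_k}.
\]
On $\Xi$ we have, for all $n$ and $t$,
\[
(|F^n|^2\cdot\qv{S})_t\le c\sum_{k:\,t_k<t}\delta_kV^{k,n}_{t_k}\le W^n_t,
\]
and hence, by Lemma~\ref{lem:hedge},
\[
4W^n_t+G^n(F^n)_t\ge\max_{0\le j\le n}|(F^n\cdot S)_{t\wedge(jT/n)}|^2\ge0.
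\]
By \eqref{eq:early}, each $\omega\in\Xi$ has $F^n(\omega)=F(\omega)$ for all
large $n$. Therefore the processes $4W^n+G^n(F^n)$ superhedge
$\sup_t|(F\cdot S)_t|^2$ from $4c\sum_k\delta_k\lambda_k$. Let
$\lambda_k\downarrow\cE(|f_k|^2)$.
\end{proof}

It remains to pass to limits. We do this in a form that covers $A$ as well as
$S$, and let $U$ stand for $H$ or $\R$. Note that every process $Y$ satisfies
\begin{equation}\label{eq:norms}
\|Y\|_{\cH^2}\le\sqrt T\,\|Y\|_*.
\end{equation}

\begin{lemma}\label{lem:extend}
Let $Z$ be an adapted $U$-valued process that is continuous in $t$ and in
$\omega$ separately. Suppose that
$\|(F\cdot Z)\|_*^2\le\kappa\|F\|_{\cH^2}^2$ for some constant $\kappa$ and
all $F\in\cH_{s,c}(U,K)$. Then $F\mapsto(F\cdot Z)$ extends uniquely to a
bounded linear map $\cH^2(U,K)\to\mathcal{B}$. For every $F\in\cH^2(U,K)$ we
have $(F\cdot Z)\in\cH^2(K,\R)$ and, for $s\le t$,
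\begin{equation}\label{eq:local}
\cE\Big(\sup_{s\le r\le t}|(F\cdot Z)_r-(F\cdot Z)_s|^2\Big)
\le\kappa\int_s^t\|F_r\|_2^2\,dr.
\end{equation}
\end{lemma}

\begin{proof}
The extension exists because $\mathcal{B}$ is complete. Let
$F\in\cH_{s,c}(U,K)$ have finite seminorm, and put $Y:=(F\cdot Z)$. Then
\eqref{eq:local} is the hypothesis applied to $F1_{(s,t]}$, and its right side
is at most $C_F(t-s)$ for some constant $C_F$. Hence the step processes
$Y^n:=\sum_{j<n}Y_{jT/n}1_{(jT/n,(j+1)T/n]}$ satisfy
$\|Y-Y^n\|_{\cH^2}^2\le C_FT^2/n$. They lie in $\cH_{s,c}(K,\R)$ by
\eqref{eq:simple}, so $Y\in\cH^2(K,\R)$.

Both conclusions pass to general $F$. The square roots of the two sides of
\eqref{eq:local} are continuous seminorms in $F$, and by \eqref{eq:norms} the
class $\cH^2(K,\R)$ is closed under $\|\cdot\|_*$-limits.
\end{proof}

\begin{lemma}\label{lem:lip}
If $X\in\cH^2(K,\R)$ and $f\colon[0,T]\times K\to L(U,K)$ is Lipschitz, then
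$f(\cdot,X)\in\cH^2(U,K)$.
\end{lemma}

\begin{proof}
Since $f$ grows at most linearly, $\|f(\cdot,X)\|_{\cH^2}<\infty$. Choose
$X'=\sum_k\xi_k1_{(t_k,t_{k+1}]}$ in $\cH_{s,c}(K,\R)$ with
$\|X-X'\|_{\cH^2}\le\varepsilon$, and refine its partition to mesh at most
$\varepsilon$. Then $\sum_kf(t_k,\xi_k)1_{(t_k,t_{k+1}]}$ lies in
$\cH_{s,c}(U,K)$, and its distance to $f(\cdot,X)$ is at most
$\operatorname{Lip}(f)(1+\sqrt T)\varepsilon$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:two}}]
By Proposition~\ref{prop:key}, Lemma~\ref{lem:extend} applies to $Z=S$ with
$\kappa=4c$. This gives the integral, its linearity and the inequality.
Lemma~\ref{lem:lip} then gives $f(\cdot,(F\cdot S))\in\cH^2(H,K)$. Agreement
with the It\^o integral follows again from \eqref{eq:compare}, where the last
expectation is now at most $c\|F-F^n\|_{\cH^2}^2$ by Fubini's theorem and
Lemma~\ref{lem:P}.
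\end{proof}

\subsection{Proof of Theorem~\ref{thm:sde}}

For $F=\sum_kf_k1_{(t_k,t_{k+1}]}\in\cH_{s,c}(\R,K)$, the Cauchy--Schwarz
inequality gives
\[
\sup_{t\le T}|(F\cdot A)_t|^2
\le\Big(c\sum_k(t_{k+1}-t_k)|f_k|\Big)^2
\le c^2T\sum_k(t_{k+1}-t_k)|f_k|^2.
\]
As $\cE$ is subadditive, Lemma~\ref{lem:extend} applies to $Z=A$ with
$\kappa=c^2T$.

Let $\mathcal{X}:=\mathcal{B}\cap\cH^2(K,\R)$, which is a closed subspace of
$\mathcal{B}$ by \eqref{eq:norms}. By Lemmas~\ref{lem:extend}
and~\ref{lem:lip},
\[
\Phi(X):=x_0+(\mu(\cdot,X)\cdot A)+(\sigma(\cdot,X)\cdot S)
\]
defines a map from $\cH^2(K,\R)$ to $\mathcal{X}$. The solutions in
Theorem~\ref{thm:sde} are thus exactly the fixed points of $\Phi$ in
$\mathcal{X}$. Put $C:=2L^2(c^2T+4c)$. For $X,Y\in\mathcal{X}$, the estimate
\eqref{eq:local} with $s=0$ gives
\[
\cE\Big(\sup_{r\le t}|\Phi(X)_r-\Phi(Y)_r|^2\Big)
\le C\int_0^t\cE\Big(\sup_{r\le u}|X_r-Y_r|^2\Big)\,du.
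\]
By induction,
\[
\|\Phi^n(X)-\Phi^n(Y)\|_*^2\le\frac{(CT)^n}{n!}\,\|X-Y\|_*^2.
\]
Some iterate of $\Phi$ is therefore a strict contraction of the Banach space
$\mathcal{X}$, and $\Phi$ has exactly one fixed point. \qed

\end{document}
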